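\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\HH}{\mathcal H}
\newcommand{\NE}{\mathrm{NE}}
\newcommand{\zz}{\mathbf z}
\newcommand{\uu}{\mathbf u}
\newcommand{\vv}{\mathbf v}

\begin{document}
\title[Hausdorff measure and nonergodic directions]
{Hausdorff measure of the set of nonergodic directions on a slit torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S_\zz$ be the surface obtained by gluing two copies of the square torus
along a slit with irrational holonomy $\zz$. The set of nonergodic directions
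on $S_\zz$ is known to have Hausdorff dimension $0$ or $1/2$. We determine its
$1/2$-dimensional Hausdorff measure for every $\zz$. The measure is infinite if
$\sum Q_i^{-1}(\log Q_{i+1}/\log\log Q_{i+1})^{1/2}$ converges and zero
otherwise, the $Q_i$ being the best approximation denominators of $\zz$.
Outside a class of extremely Liouville slits we also prove a zero-infinity law
for all dimension functions. The transition occurs near
$r^{1/2}\exp(-(\log 1/r)^{2/3})$.
\end{abstract}
\maketitle

\section{Introduction}

A minimal linear flow on a flat torus is uniquely ergodic. In higher genus this
implication fails, and one would like to know how often. Kerckhoff, Masur \&
Smillie \cite{KMS} showed that on any translation surface the nonergodic
directions form a Lebesgue null set. Masur \cite{Ma} proved that this set has
Hausdorff dimension at most $1/2$. Here we find its Hausdorff measure in the
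classical family of examples, which goes back to Veech \cite{Ve}.

Throughout, $A\ll B$ means $A=O(B)$, and $A\asymp B$ means $A\ll B\ll A$.
Vectors carry the supremum norm, $\|\cdot\|$ is the distance to the nearest
integer or integer vector, and $\langle x\rangle$ is the representative of $x$
modulo $1$ in $[-1/2,1/2)$. Finitely many undefined terms at the start of a
series are ignored.

\subsection{Slit tori: the size of the set of nonergodic directions}

Fix $\zz=(z_1,z_2)\in(-1,1)^2\smallsetminus\Q^2$. Cut two copies of
$\R^2/\Z^2$ along the segment from $-\zz/2$ to $\zz/2$ and glue them crosswise.
The result is a translation surface $S_\zz$ of genus two. Put
\[
\NE(\zz):=\{\alpha\in\R:\ \text{the flow in direction $(\alpha,1)$ is not
ergodic for area}\}.
\]
For $\zz=(\lambda,0)$, $\lambda>0$, this is the set of $\alpha$ for which
Veech's map $(\xi,j)\mapsto(\xi+\alpha,\,j+\mathbf 1_{[0,\lambda)}(\xi))$ of
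$\R/\Z\times\Z/2\Z$ is not ergodic. The same surface describes billiards in a
rectangle with a barrier.

Let $Q_1=1$, and let $Q_{i+1}$ be the least $Q\ge1$ with
$\|Q\zz\|<\|Q_i\zz\|$. For a horizontal slit these are the continued fraction
denominators of $\lambda$. Cheung \cite{Ch} proved that Masur's bound is attained
when $\lambda$ is Diophantine. The dimension was then found for every irrational
$\lambda$.

\begin{thm}[Cheung, Hubert \& Masur \cite{CHM}]\label{chm}
For $\zz=(\lambda,0)$, the Hausdorff dimension of $\NE(\zz)$ is $1/2$ if
$\sum_i Q_i^{-1}\log\log Q_{i+1}<\infty$, and is $0$ otherwise.
\end{thm}

This dichotomy was extended to slits in other directions by Huang and by Wei;
see \cite{We}. The dimension is also $1/2$ for almost every surface in a stratum
of higher genus \cite{AC,CM,AE}.

These results leave open whether the measure in the critical dimension is zero,
finite or infinite. Our first theorem answers this for every slit.

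\begin{thm}\label{half}
For every $\zz$,
\[
\HH^{1/2}\big(\NE(\zz)\big)=
\begin{cases}
0&\text{if }\ \displaystyle\sum_i\frac1{Q_i}
 \Big(\frac{\log Q_{i+1}}{\log\log Q_{i+1}}\Big)^{1/2}=\infty;\\[2.5ex]
\infty&\text{if }\ \displaystyle\sum_i\frac1{Q_i}
 \Big(\frac{\log Q_{i+1}}{\log\log Q_{i+1}}\Big)^{1/2}<\infty.
\end{cases}
\]
\end{thm}

For example, take a horizontal slit with $\log Q_{i+1}\asymp Q_i^{a}$, $a>0$.
The dimension is $1/2$ for every $a$, whereas the measure is infinite for
$a\le2$ and zero for $a>2$.

Now let $f$ be any dimension function, that is, a positive continuous
non-decreasing function with $f(r)\to0$ as $r\to0$. We compare it with $r^{1/2}$
by writing, for $t\ge0$,
\begin{equation}\label{Phi}
f(e^{-2t})=e^{-t+\Phi(t)},\qquad
\Phi^*(t):=\max_{0\le s\le t}\max\{0,-\Phi(s)\}.
\end{equation}
Theorem \ref{half} is the case $\Phi=0$ of the following result.

\begin{thm}\label{large}
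Suppose that $\Phi$ is non-negative and non-decreasing, and that
$f(r)\le r^\varepsilon$ for some $\varepsilon>0$ and all small $r$. Then for
every $\zz$ the measure $\HH^f(\NE(\zz))$ is zero if the series
\begin{equation}\label{series}
\sum_i\frac1{Q_i}\int_2^{\log Q_{i+1}}\frac{dt}{\Phi(t)+\sqrt{t\log t}}
\end{equation}
diverges, and is infinite if it converges.
\end{thm}

For $f(r)=r^s$ with $0<s<1/2$, the series \eqref{series} is comparable with the
one in Theorem \ref{chm}.

When $\HH^{1/2}$ is infinite, the size of the set is decided by smaller
dimension functions. The next theorem puts no restriction on $f$.

\begin{thm}\label{all}
Suppose that
\begin{equation}\label{twothirds}
\sum_i Q_i^{-1}(\log Q_{i+1})^{2/3}<\infty .
\end{equation}
Then for every dimension function $f$,
\[
\HH^{f}\big(\NE(\zz)\big)=
\begin{cases}
0&\text{if }\ \displaystyle\int_1^\infty\Big(\frac{\Phi^*(t)}t\Big)^3dt=\infty;\\[2.5ex]
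\infty&\text{if }\ \displaystyle\int_1^\infty\Big(\frac{\Phi^*(t)}t\Big)^3dt<\infty.
\end{cases}
\]
The first alternative holds without the assumption \eqref{twothirds}.
\end{thm}

Thus, under \eqref{twothirds}, the function
\[
f(r)=r^{1/2}\exp\Big(-\frac{(\log 1/r)^{2/3}}{(\log\log 1/r)^{b}}\Big)
\]
gives infinite measure for $b>1/3$ and zero measure for $b\le1/3$.

\begin{rem}
Condition \eqref{twothirds} is weaker than the Brjuno condition
$\sum Q_i^{-1}\log Q_{i+1}<\infty$, so it holds for all non-Liouville $\zz$.
For these slits no dimension function gives $\NE(\zz)$ positive finite measure.
\end{rem}

\subsection{Continued fractions and nonergodic directions}

Let $\alpha=[a_0;a_1,a_2,\dots]$ be irrational, with convergents $p_n/q_n$. Put
\[
\vv_n:=(p_n,q_n),\qquad \uu:=(-z_2/2,\,z_1/2),\qquad
\theta_n:=\langle\vv_n\cdot\uu\rangle .
\]
The dynamics enters only through the following known criterion.

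\begin{pro}\label{crit}
An irrational $\alpha$ lies in $\NE(\zz)$ if and only if
$\sum_n|\theta_n|<\infty$.
\end{pro}

Sufficiency is essentially due to Veech \cite{Ve}; see also \cite{MS}. The
equivalence follows from Guenais \& Parreau \cite[Proposition 1 and Corollaire
1]{GP}, and a geometric version was given by Cheung \& Eskin \cite{CE}.

Section \ref{prelim} contains the preliminaries, including a short proof of
Proposition \ref{crit}. Theorems \ref{large} and \ref{all} are proved together.
The divergence cases, which give measure zero, occupy \S\ref{div}, and the
convergence cases occupy \S\ref{conv}. Some remaining questions are stated in
\S\ref{final}.

\section{Preliminaries and auxiliary lemmas}\label{prelim}

\subsection{Hausdorff measure}
The \emph{$f$-cost} of a family of intervals is $\sum f(|I|)$. The measure
$\HH^f(E)$ is the limit, as $r\to0$, of the infimum of the $f$-costs of covers of
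$E$ by intervals of length at most $r$. We use two standard consequences of the
definition; see \cite{Fa}.

\begin{itemize}
\item[(H1)] If sets $E_i$ have covers with summable $f$-costs, then
$\HH^f(\limsup E_i)=0$.
\item[(H2)] If $E$ carries a probability measure $\mu$ with
$\sup_{|I|=r}\mu(I)=o(f(r))$ as $r\to0$, then $\HH^f(E)=\infty$.
\end{itemize}

\subsection{Continued fractions and twists}
Write $D_n=q_n\alpha-p_n$. Recall from \cite{Kh} that
$\vv_{n+1}=a_{n+1}\vv_n+\vv_{n-1}$, that $q_{n+1}D_n-q_nD_{n+1}=(-1)^n$, and that
\begin{equation}\label{cf}
\frac1{2q_{n+1}}<|D_n|<\frac1{q_{n+1}},\qquad
\|s\alpha\|\ge|D_n|\quad(0<s<q_{n+1}).
\end{equation}
The number
\[
k_n:=a_{n+1}\theta_n+\theta_{n-1}-\theta_{n+1}
\]
is an integer. We call $n$ a \emph{twist} if $k_n\ne0$.

\begin{lem}\label{convex}
Let $n<m$, and suppose that real numbers $\vartheta_n,\dots,\vartheta_m$ satisfy
$\vartheta_{i+1}=a_{i+1}\vartheta_i+\vartheta_{i-1}$ for $n<i<m$. Then
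$\sum_{i=n}^m|\vartheta_i|\le3(|\vartheta_n|+|\vartheta_m|)$.
\end{lem}

\begin{proof}
Let $d_{i,j}=|\det(\vv_i,\vv_j)|$. Some linear form maps each $\vv_i$ to
$\vartheta_i$, so Cramer's rule gives
$d_{n,m}|\vartheta_i|\le d_{i,m}|\vartheta_n|+d_{n,i}|\vartheta_m|$. Each of the
sequences $d_{n,n},d_{n,n+1},\dots,d_{n,m}$ and $d_{m,m},d_{m-1,m},\dots,d_{n,m}$
begins with $0,1$, and each later term is at least the sum of the preceding two.
The sum of such a sequence is at most three times its last term.
\end{proof}

A \emph{word} $w=(a_0;a_1,\dots,a_n)$ determines the quantities
\[
q=q_n,\qquad t=\log q_n,\qquad \theta=\theta_n,\qquad\theta^-=\theta_{n-1}.
\]
We call $t$ its \emph{time}. If $w'=(a_0;a_1,\dots,a_m)$ extends $w$, we mark its
quantities with a prime and write $y/x=[a_{n+1};a_{n+2},\dots,a_m]$ in lowest
terms. Then
\begin{equation}\label{ext}
\vv_m=x\vv_{n-1}+y\vv_n,\qquad 1\le x\le y,\qquad yq\le q'\le2yq,
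\end{equation}
and each pair $(x,y)$ comes from at most two extensions. Counting strings of
partial quotients through coprime pairs goes back to Heilbronn \cite{He}, and was
applied to Hausdorff measures in \cite[\S4]{HKWW}.

We call $w'$ a \emph{successor} of $w$ if $|\theta_i|\le1/100$ for
$n-1\le i\le m$ and $n$ is the only twist in $[n,m)$. In that case, with $k=k_n$,
the sequence $\theta^--k,\theta_n,\dots,\theta_m$ obeys the recurrence of the
$\vv_i$. Hence
\begin{equation}\label{key}
\theta'=y\theta-x(k-\theta^-),\qquad\text{and so}\qquad
1\le|k|\le2y|\theta|/x .
\end{equation}

\subsection{Rational approximation of the slit}
Define
\[
\kappa(t):=1/\min\{Q\ge1:\ \|Q\uu\|<e^{-t}\}.
\]
This function is non-increasing and tends to $0$.

\begin{lem}\label{kappa}
{\rm(i)} If $\psi$ is positive and non-increasing on $[2,\infty)$, then
$\int^\infty\kappa\psi$ converges if and only if
$\sum_iQ_i^{-1}\int_2^{\log Q_{i+1}}\psi$ does.

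{\rm(ii)} For every irrational $\alpha$ and all large $n$ one has
$|\theta_{n-1}|+|\theta_n|\ge\kappa(2\log q_n)/2$.
\end{lem}

\begin{proof}
(i) Define $\kappa_\zz$ like $\kappa$, with $\zz$ in place of $\uu$. Then
$\kappa_\zz(t)/2\le\kappa(t)\le\kappa_\zz(t-1)$, so we may work with
$\kappa_\zz$. Best approximations satisfy $Q_{i+4}\ge2Q_i$ (see \cite{La}) and
the standard inequalities $(2Q_{i+1})^{-1}\le\|Q_i\zz\|\le Q_{i+1}^{-1/2}$.
Hence $\Lambda_i:=-\log\|Q_i\zz\|\asymp\log Q_{i+1}$ and
$\kappa_\zz(t)\asymp\sum_{\Lambda_i>t}Q_i^{-1}$. Integrate against $\psi$ and use
the concavity of $T\mapsto\int_2^T\psi$.

(ii) Let $Q=1/\kappa(2\log q_n)$. Then $\uu$ is within $1/(Qq_n^2)$ of a point
$\omega\in Q^{-1}\Z^2$, and $\omega\notin\Z^2$ for large $n$. Since
$\vv_{n-1},\vv_n$ form a basis of $\Z^2$, one of $\|\vv_{n-1}\cdot\omega\|$ and
$\|\vv_n\cdot\omega\|$ is at least $1/Q$. Replacing $\omega$ by $\uu$ changes it
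by $o(1/Q)$.
\end{proof}

\subsection{The criterion for nonergodicity}

\begin{proof}[Proof of Proposition \ref{crit}]
Put $\gamma=(z_1-\alpha z_2)/2$, $\chi(\xi)=(-1)^{\lfloor\xi\rfloor}$ and
$\varphi_\gamma(\xi)=\chi(\xi+\gamma)\chi(\xi-\gamma)$. Between heights $-1/2$
and $1/2$, the trajectory through $(\xi,0)$ crosses the slit once for each
integer within $|\gamma|$ of $\xi$. So the flow is a suspension of the extension
of the rotation by the cocycle $\varphi_\gamma$. It is nonergodic exactly when
\begin{equation}\label{cob}
\varphi_\gamma(\xi)=h(\xi)h(\xi+\alpha)\quad\text{a.e.}
\end{equation}
for some measurable $h:\R/\Z\to\{\pm1\}$. As
$\vv_n\cdot\uu-q_n\gamma=z_2D_n/2$ is absolutely summable, we may replace $\uu$
by $(0,\gamma)$ in this proof. Thus $q_n\gamma=r_n+\theta_n$ with $r_n\in\Z$.

For a function $F$ with values $\pm1$, let $F^{(m)}(\xi)$ be the product of
$F(\xi+j\alpha)$ over $0\le j<m$, or over $m\le j<0$ if $m<0$.

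\smallskip
\emph{Sufficiency.} Put $m_n=(-1)^n(r_{n+1}q_n-r_nq_{n+1})$ and
$\epsilon_n=(-1)^n(\theta_{n+1}D_n-\theta_nD_{n+1})$. Direct calculation gives
\[
\gamma\equiv m_n\alpha+\epsilon_n\pmod1,\quad
M:=m_n-m_{n-1}=(-1)^nk_nq_n,\quad |\epsilon_n-\epsilon_{n-1}|=|k_nD_n|.
\]
The $1$-periodic function
$h_n(\xi)=\chi^{(-m_n)}(\xi+\gamma)\chi^{(m_n)}(\xi-\gamma)$ satisfies
\begin{align*}
h_n(\xi)h_n(\xi+\alpha)&=\varphi_\gamma(\xi)\varphi_{\epsilon_n}(\xi),\\
h_n(\xi)h_{n-1}(\xi)&=\chi^{(-M)}(\xi+\epsilon_{n-1})\chi^{(M)}(\xi-\epsilon_{n-1}).
\end{align*}
Let $\sigma_n=|\theta_{n-1}|+|\theta_n|+|\theta_{n+1}|$. In the last product, the
argument of the $j$th factor differs from $\xi+jp_n/q_n$ by at most
$|\epsilon_{n-1}|+|k_nD_n|\ll\sigma_n/q_n$. Unless $\|q_n\xi\|\ll\sigma_n$, the
product therefore equals $\prod_{-|M|\le j<|M|}\chi(\xi+jp_n/q_n)$. This is a
constant, as one sees by pairing $j$ with $j-|M|$. If $\sum|\theta_n|<\infty$,
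the Borel--Cantelli lemma shows that $\pm h_n$, with suitable signs, converges
almost everywhere. The limit solves \eqref{cob}.

\smallskip
\emph{Necessity.} Assume \eqref{cob}. Then $\varphi_\gamma^{(m)}\to1$ in measure
as $\|m\alpha\|\to0$. We first show that $\theta_n\to0$. Indices with
$a_{n+1}=1$ and $a_{n+2}\ge2$ are never adjacent, and for them
$\theta_n\equiv\theta_{n+1}-\theta_{n-1}$. So we let $n\to\infty$ through the
other indices, and drop the subscript $n$.

The function $\varphi_\gamma^{(q)}$ changes sign on the symmetric difference of
the sets $J^\pm=\{\pm\gamma-j\alpha:0\le j<q\}$, each of which is
$1/(2q)$-separated. Hence all but $o(q)$ points of $J^+$ lie within $o(1/q)$ of
$J^-$. Take one such point with $j=o(q)$ and one with $j=q-o(q)$. This gives
integers $-q<m\le o(q)$ and $-o(q)\le m'<q$ for which $\|2\gamma-m\alpha\|$ and
$\|2\gamma-m'\alpha\|$ are $o(1/q)$.

If $m=m'$, then $m=o(q)$. Otherwise $s=|m-m'|$ satisfies $0<s<2q$ and
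$\|s\alpha\|=o(1/q)$. By \eqref{cf} this is impossible if $a_{n+1}=a_{n+2}=1$,
and it gives $D=o(1/q)$ if $a_{n+1}\ge2$. In either case $mD=o(1)$. Write
$2\gamma=m\alpha+l+o(1/q)$ with $l\in\Z$, and $\zeta=\xi-\gamma$. Off a set of
measure $o(1)$,
\begin{align*}
\varphi_\gamma^{(q)}(\xi)&=(-1)^{lq}\chi^{(q)}(\zeta)\chi^{(q)}(\zeta+m\alpha)\\
&=(-1)^{lq}\chi^{(m)}(\zeta)\chi^{(m)}(\zeta+q\alpha)=(-1)^{lq+mp}.
\end{align*}
So $lq+mp$ is even. Since $2q\gamma=lq+mp+o(1)$, we get $\theta_n\to0$.

Now let $n$ be a large twist. Then $a_{n+1}|\theta_n|\ge1/2$, so
$|D_n|<1/q_{n+1}\le2|\theta_n|/q_n$. Put
\[
\Sigma(\xi)=-2r_n+\sum_{0\le j<q_n}
\big(\lfloor\xi+j\alpha+\gamma\rfloor-\lfloor\xi+j\alpha-\gamma\rfloor\big).
\]
By Hermite's identity,
$\sum_j\lfloor\zeta+jp_n/q_n\rfloor-\lfloor q_n\zeta\rfloor$ does not depend on
$\zeta$. Since $|j\alpha-jp_n/q_n|\le|D_n|$, it follows that $|\Sigma|$ is at most
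the indicator of $F_n=\{\xi:\|q_n\xi\|\le3|\theta_n|\}$. Also
$\int_0^1\Sigma=2\theta_n$. Hence $\varphi_\gamma^{(q_n)}=(-1)^\Sigma$ is negative
on a subset of $F_n$ of measure at least $2|\theta_n|$. If $n'>n$, the arcs of
$F_n$ are longer than $1/q_{n'}$, so any translates of $F_n$ and $F_{n'}$ meet in
measure at most $72|\theta_n\theta_{n'}|$.

Suppose that $\sum|\theta_n|=\infty$. By Lemma \ref{convex} the sum over twists
diverges too. So there are finite sets $\mathcal N$ of arbitrarily large twists
with $\sigma=\sum_{\mathcal N}|\theta_n|\in[1/200,1/100]$. For
$m=\sum_{\mathcal N}q_n$, the function $\varphi_\gamma^{(m)}$ is a product of
translates of the $\varphi_\gamma^{(q_n)}$. Exactly one factor is negative on a
set of measure at least $2\sigma-72\sigma^2\ge1/200$. But
$\|m\alpha\|\le\sum_{\mathcal N}|D_n|$ is arbitrarily small, a contradiction.
\end{proof}

\section{Proofs of Theorems \ref{large} and \ref{all}: the divergence case}\label{div}

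If $\alpha$ has finitely many twists, then eventually $\theta_n=\vv_n\cdot\uu'$
for a fixed $\uu'\in\uu+\Z^2$. Dividing by $q_n$ gives $(\alpha,1)\cdot\uu'=0$, so
there are only countably many such $\alpha$. For any other irrational
$\alpha\in\NE(\zz)$, cut the expansion at all sufficiently large twists. This
gives words $w_0,w_1,\dots$, each a successor of the previous one, with times
$3\le t_0<t_1<\cdots$.

There are countably many possible $w_0$. We fix one, and it suffices to show that
the corresponding set $E\subset\NE(\zz)$ is $\HH^f$-null. A \emph{node of
generation $j$} is a word reached from $w_0$ by passing $j$ times to a successor.
A node determines the chain leading to it. We put
$\delta_j=|\theta(w_j)|+|\theta(w_{j+1})|$, so that $\sum\delta_j<\infty$ on $E$.

\begin{lem}\label{count}
For $Y\ge2$ and $\delta>0$, a word has $O(\delta Y\log Y)$ successors with
$y\le Y$ and $|\theta|+|\theta'|\le\delta$. The implied constant is absolute.
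\end{lem}

\begin{proof}
We may assume $0<|\theta|\le\delta$. By \eqref{key}, each $x\le Y$ allows at most
$4Y|\theta|/x$ values of $k$. Each pair $x,k$ allows at most
$2\delta/|\theta|+1\le3\delta/|\theta|$ values of $y$. Sum over $x$.
\end{proof}

For $Y\ge1$, let $E(w,Y)$ be the set of $\alpha$ whose expansion begins with a
successor of $w$ having $y\ge Y$.

\begin{lem}\label{cover}
{\rm(i)} The set $E(w,Y)$ is covered by $O(Y\log2Y)$ intervals of length
$(qY)^{-2}$.

{\rm(ii)} For $0<s\le1$, it is covered by intervals with
$q^{-2}Y^{-1}\le|I|\le4q^{-2}$ and $\sum|I|^s\ll q^{-2s}Y^{-s^2/2}$.
\end{lem}

\begin{proof}
The number $\alpha$ is a $q^{-2}$-Lipschitz function of
$\xi=[0;a_{n+1},a_{n+2},\dots]\in[0,1]$, and $|\xi-x/y|\le y^{-2}$. Put
$\xi_k=\theta/(k-\theta^-)$. By \eqref{key} we have $|k|\le y$,
$|\xi_k|\le1/|k|$ and $|x/y-\xi_k|\le1/(|k|y)$. Hence, for every $A\ge1$,
\[
\xi\in\Big[0,\frac3A\Big]\cup\bigcup_{1\le|k|\le A}
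\Big[\xi_k-\frac2{|k|Y},\ \xi_k+\frac2{|k|Y}\Big].
\]
For (i) take $A=Y$. For (ii) take $A=Y^{s/2}$ and enlarge the intervals around
the $\xi_k$ to length $4/Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{all}, divergence case]
Let $B\ge1$. Give each node $w_j$ the weight
\[
W(w_j)=\frac1{q(w_j)}\exp\Big(-B\sqrt{t_j}-\frac{C_0}{B^2}\sum_{i<j}\delta_it_i\Big).
\]
We claim that, for a suitable absolute constant $C_0$,
\begin{equation}\label{weights}
\sum_{\text{all nodes}}W(w)\le2 .
\end{equation}
Fix a node $w$ and group its successors by $l=\lfloor\log y\rfloor$, which is at
least $1$ by \eqref{key}. We have $t'\ge t+l$ and
$\sqrt{t+l}-\sqrt t\ge\frac13\min\{l/\sqrt t,\sqrt l\}$. By Lemma \ref{count},
\[
\sum_{|\theta|+|\theta'|\le\delta}\frac q{q'}\,e^{-B(\sqrt{t'}-\sqrt t)}
\ll\delta\sum_{l\ge1}l\big(e^{-Bl/(3\sqrt t)}+e^{-B\sqrt l/3}\big)
\ll\frac{\delta t}{B^2}.
\]
Integrate this over $\delta>0$ against $\beta e^{-\beta\delta}\,d\delta$, where
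$\beta=C_0t/B^2$. The result is $\sum_{w'}W(w')\ll W(w)/C_0$. For large $C_0$ the
total weight of a generation is at most half that of the preceding one, which
proves \eqref{weights}.

Let $T$ run through the powers of $2$, and put $B_T=\Phi^*(T)/(4\sqrt T)$. The
integral in the theorem diverges, so $\sum_TB_T^3T^{-1/2}=\infty$. This remains
true when we keep only those $T$ with $B_T\ge1$, as we do from now on. Define
\[
E_T=\Big\{\alpha\in E:\ \frac{C_0}T\sum_{t_j\le T}\delta_jt_j\le B_T^3T^{-1/2}\Big\}.
\]
For each $\alpha\in E$, the left sides have sum over $T$ at most
$2C_0\sum\delta_j<\infty$. Therefore $E=\limsup E_T$.

Choose $s\le T$ with $\Phi(s)=-\Phi^*(T)=-4B_T\sqrt T$. Then $s\to\infty$ with
$T$, so we may assume $s\ge t_0$. Given $\alpha\in E_T$, let $w$ be its last node
of time at most $s$. By \eqref{ext}, $\alpha\in E(w,Y)$ with
$Y=\max\{1,e^s/(2q)\}$. By Lemma \ref{cover}(i), this set is covered by
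$O(Te^s/q)$ intervals of length $e^{-2s}$. Taking $B=B_T$, the definition of
$E_T$ gives $1/q\le W(w)e^{2B_T\sqrt T}$. So by \eqref{weights} and \eqref{Phi},
$E_T$ has a cover of $f$-cost
\[
\ll Te^{s+2B_T\sqrt T}\,e^{-s-4B_T\sqrt T}\le Te^{-2\sqrt T}.
\]
Now (H1) gives $\HH^f(E)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{large}, divergence case]
We may take $\varepsilon\le1/2$. Put $L=8/\varepsilon^2$. By Lemma
\ref{cover}(ii) with $s=\varepsilon$, the set $E(w,q^L)$ has a cover of $f$-cost
$O(q^{-4})$. There are $O(q)$ nodes with a given $q$, so these costs are
summable.

Next, let $M$ be a large constant. For a node $w$ of generation $j\ge1$, put
\[
Y(w)=\exp\big(8\Phi(Lt)+Mj\log t\big).
\]
If $Y(w)\le q^L$, cover $E(w,Y(w))$ by Lemma \ref{cover}(ii) with $s=1/2$. The
intervals have length at least $e^{-2Lt}$, so the $f$-cost is
\[
\ll q^{-1}Y(w)^{-1/8}e^{\Phi(Lt)}=q^{-1}t^{-Mj/8}.
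\]
By Lemma \ref{count}, the sum of $1/y$ over the successors of a node with
$y\le e^T$ is $O(T^2)$. So the sum of $1/q$ over nodes of generation $j$ and time
at most $T$ is at most $(CT^2)^j$, with $C$ absolute. The total cost is therefore
\[
\ll\sum_{T\ge3}\sum_{j\ge1}\big(C(T+1)^2T^{-M/8}\big)^j,
\]
which is finite for large $M$. By (H1), $\HH^f$-almost every $\alpha\in E$
satisfies, for all large $j$,
\begin{equation}\label{gaps}
t_{j+1}-t_j\le\log2+\min\{Lt_j,\ 8\Phi(Lt_j)+Mj\log t_j\}.
\end{equation}

It remains to show that if one $\alpha\in E$ satisfies \eqref{gaps}, then
\eqref{series} converges. Put
\[
N(T)=\int_2^T\frac{dt}{\Phi(t)+\sqrt{t\log t}}.
\]
Then $N(T)\ll\sqrt{T/\log T}$, and $N$ is unbounded because $\Phi(t)\le t$
eventually. If $j\ge\sqrt{t_j/\log t_j}$, the first bound in \eqref{gaps} gives
$N(Lt_{j+1})\ll j$. Otherwise $j\log t_j\le\sqrt{t_j\log t_j}$, and the second
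bound gives $N(Lt_{j+1})-N(Lt_j)\ll1$. By induction, $N(Lt_j)\le C_1j$ for some
$C_1$ and all $j\ge1$.

Define $s_j$ by $N(s_j)=C_1j$. Then $s_j\ge2t_j$, and so
\[
\int_{s_1}^\infty\kappa\,dN\le C_1\sum_j\kappa(s_j)\le C_1\sum_j\kappa(2t_j)<\infty
\]
by Lemma \ref{kappa}(ii) and Proposition \ref{crit}. By Lemma \ref{kappa}(i), the
series \eqref{series} converges.
\end{proof}

\section{Proofs of Theorems \ref{large} and \ref{all}: the convergence case}\label{conv}

Both theorems will follow from one construction. In it $\ell(t)$ prescribes the
time between twists, and $\delta(t)$ the intended size of $\theta$.

\begin{pro}\label{tree}
There is an absolute constant $c_0\in(0,1)$ with the following property. Let
$\ell$ and $g\ge0$ be non-decreasing and let $\delta$ be non-increasing. Suppose
that $\int^\infty\delta/\ell<\infty$ and that, for all large $t$,
\[
t^{1/4}\le\ell(t)\le\frac t{1000},\qquad
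\delta(t)\ge\max\Big\{\frac1t,\,1000\kappa(t)\Big\},\qquad
c_0\delta(t)\ell(t)^2\ge e^{g(t)}.
\]
Then $\NE(\zz)$ carries a probability measure $\mu$ such that, for large $t$ and
every interval $I$ of length $e^{-2t}$,
\begin{equation}\label{frost}
\mu(I)\ll\exp\Big(-t+30\ell(t)-\frac{t\,g(t/2)}{25\ell(t)}\Big).
\end{equation}
\end{pro}

As in \cite{Ch,CHM}, we grow a tree by counting primitive lattice points in
strips. Put $K=2000$.

\begin{lem}\label{strip}
Let $\rho\in\R$ and $X\ge K$. Suppose that $H\ge1$, or that $H\ge1/8$ and
$\|840\rho\|>1680/X$. Then at least $XH/32$ coprime pairs $(x,y)$ satisfy
\[
X/K\le x\le X,\qquad H/K\le|y-\rho x|\le H .
\]
\end{lem}

\begin{proof}
The body $\Pi=\{|x|\le X/2,\ |y-\rho x|\le H\}$ contains two independent integer
points. This is clear if $H\ge1$. In the other case, Dirichlet's theorem gives one
point with $1\le x\le8$, $|y-\rho x|\le1/8$, and another with $1\le x\le X/2$,
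$|y-\rho x|\le2/X$. If they were proportional, then $\|s\rho\|\le2/X$ for some
$1\le s\le8$. This is excluded, because $s$ divides $840$.

So the successive minima of $\Pi$ satisfy $\lambda_1\le\lambda_2\le1$, and
$\lambda_1\lambda_2\le2/(XH)$ by Minkowski's theorem. They are attained on a basis
$\mathbf e_1,\mathbf e_2$ of $\Z^2$. Choose signs so that $y-\rho x$ is
non-positive at $\mathbf e_1$ and non-negative at $\mathbf e_2$. The points
$i\mathbf e_1+j\mathbf e_2$ with $1\le i\le1/\lambda_1$, $1\le j\le1/\lambda_2$
then satisfy $|x|\le X$ and $|y-\rho x|\le H$. There are at least $XH/8$ of them,
and a proportion at least $1-\sum_pp^{-2}>1/2$ are primitive. No two are opposite.

A symmetric convex body of area $A$ contains at most $2+2A$ primitive points.
Indeed, unless they are collinear, those consecutive in angular order span
non-overlapping triangles of area at least $1/2$. Discarding the points with
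$|x|<X/K$ or $|y-\rho x|<H/K$ thus removes at most
$4+16XH/K\le48XH/K<XH/32$ points. Change signs so that $x>0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{tree}]
The hypotheses imply $\delta(t)\to0$. Call a word \emph{admissible} if $a_0=0$,
its time exceeds a sufficiently large constant, and
\[
|\theta^-|\le\frac1{100},\qquad\frac1{Kt}\le|\theta|\le\frac1{1000}.
\]
Such words exist. Since $\uu\notin\Q^2$, some word with $a_0=0$ has $\theta$
irrational. The numbers $a\theta+\theta^-$, $a\ge1$, are then dense modulo $1$,
and at most one is rational. So we can append two large partial quotients in such
a way that both new values $\theta_i$ lie in $(1/2000,1/1000)$. Fix an admissible
word as the root.

\smallskip
\emph{Step 1: the children of an admissible word.}
Write $\ell=\ell(t)$ and $\delta=\delta(t)$. Call $w$ \emph{resonant} if
\[
(\theta^-,\theta)=\omega+\eta,\qquad \omega\in Q^{-1}\Z^2,\quad
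Q\le1000/|\theta|,\quad|\eta|\le e^{-5\ell}.
\]
Here $Q\ll t$ and $\ell\ge t^{1/4}$, so $\omega$ is unique. Also
$\eta=(\eta_1,\eta_2)\ne0$, since $\uu\notin\Q^2$.

Consider the integers $k$ having the sign of $\theta$, with $1\le|k|\le e^\ell$,
and put $\rho_k=(k-\theta^-)/\theta$.
\begin{itemize}
\item If $w$ is resonant, keep $k$ unless
$|\eta_1|/3\le\rho_k|\eta_2|\le3|\eta_1|$. Put $\Delta=\max\{|\theta|,\delta\}$,
and let $X$ run through the powers of $2K$ in $[Ke^\ell,e^{2\ell}]$.
\item Otherwise, keep $k$ if $\|840\rho_k\|>1680e^{-7\ell}$. Put
$\Delta=\max\{|\theta|/8,\delta\}$, and let $X$ run through the powers of $2K$ in
$[e^{7\ell},e^{8\ell}]$.
\end{itemize}
In both cases
\begin{equation}\label{kept}
\sum_{k\text{ kept}}1/|k|\gg\ell .
\end{equation}
In the first case, the rejected $k$ have bounded ratios to each other. In the
second, two consecutive $k$ cannot both be rejected. For otherwise
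$840/|\theta|=Q+O(e^{-7\ell})$ with $Q$ an integer, and then
$\|840\theta^-/\theta\|\ll e^{-6\ell}$. This gives
$\|Q\theta\|,\|Q\theta^-\|\ll e^{-6\ell}$, so $w$ would be resonant.

For each kept $k$ and each $X$, apply Lemma \ref{strip} with $\rho=\rho_k$ and
$H=\Delta/|\theta|$. Every resulting pair satisfies
\begin{equation}\label{sizes}
|y/x-\rho_k|\le H\le\rho_k/990,\qquad e^\ell\le x<y\le2X|k|/|\theta| .
\end{equation}
Append to $w$ one continued fraction expansion of $y/x$, and call the resulting
word $w'$ a \emph{child} of $w$.

Define $\vartheta_i$ by the recurrence of Lemma \ref{convex}, starting from
$\vartheta_{n-1}=\theta^--k$ and $\vartheta_n=\theta$. Then
$\vartheta_i\equiv\theta_i\pmod1$ and $\vartheta_m=\theta(y-\rho_kx)$. By that
lemma $|\vartheta_i|\le6/1000$, and hence $\vartheta_i=\theta_i$, for
$n\le i\le m$. So $w'$ is an admissible successor of $w$ with $k_n=k$, and
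\begin{equation}\label{child}
\Delta/K\le|\theta'|\le\Delta,\qquad\ell\le t'-t\le10\ell\le t/100 .
\end{equation}
If $w$ is resonant, we also have $y\le e^{4\ell}/2$. A child determines $k,x,y$
and $X$. Therefore \eqref{ext}, \eqref{kept} and \eqref{sizes} give
\begin{equation}\label{Z}
Z(w):=\sum_{w'}\frac q{q'}\ge\sum_{k,X}\frac{XH}{32}\cdot\frac{|\theta|}{4X|k|}
\ge c_0\Delta\ell^2\ge e^{g(t)}
\end{equation}
for an absolute constant $c_0\in(0,1)$.

\smallskip
\emph{Step 2: resonances do not last long.}
Let $w$ be a word of the tree, of time $t$. We claim that every descendant $w^*$
of time at least $3.5t$ satisfies
\begin{equation}\label{decay}
|\theta(w^*)|\le\max\{|\theta(w)|/8,\ \delta(t)\}.
\end{equation}
With $t$ fixed, the quantity $\max\{|\theta|,\delta(t)\}$ never increases along a
branch from $w$. So we may assume $|\theta(w)|>\delta(t)$. By \eqref{child}, it
suffices to find on each such branch a non-resonant word of time less than $3.5t$.

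Suppose that consecutive words $w=w_0,w_1,\dots,w_r$, with $r\ge1$, are resonant.
Denote their data by $t_j,\omega^{(j)},\eta^{(j)}$. The denominator $Q$ of
$\omega^{(0)}$ is less than $1000/\delta(t)\le1/\kappa(t)$, so
$\|Q\uu\|\ge e^{-t}$. The matrix with rows $\vv_{n-1},\vv_n$ is unimodular, has
entries at most $e^t$, and maps $\uu$ to $(\theta^-,\theta)$ modulo $\Z^2$. Hence
$\|Q\uu\|\le2Qe^t|\eta^{(0)}|$, and so
\begin{equation}\label{start}
|\eta^{(0)}|\ge e^{-2t}/(2Q)\ge2e^{-2.05t}.
\end{equation}

Passing from $w_j$ to $w_{j+1}$ transforms $(\theta^-,\theta)$, modulo $\Z^2$, by
a matrix $A\in\mathrm{GL}_2(\Z)$ with second row $(x,y)$ and entries between $0$
and $y$. Thus $|A\eta^{(j)}|\le e^{-\ell(t_j)}$. The points $A\omega^{(j)}$ and
$\omega^{(j+1)}$ have denominators $O(t_j)$ and are within $2e^{-\ell(t_j)}$ of
each other modulo $\Z^2$. They are therefore congruent, and
$\eta^{(j+1)}=A\eta^{(j)}$. By \eqref{sizes} and the rule for keeping $k$,
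\[
|\eta_2^{(j+1)}|=|x\eta_1^{(j)}+y\eta_2^{(j)}|
\ge\tfrac12\max\{x|\eta_1^{(j)}|,\ y|\eta_2^{(j)}|\}.
\]
Together with \eqref{start} and \eqref{ext}, this gives
\[
|\eta_2^{(1)}|\ge e^{-2.05t},\qquad
|\eta_2^{(j+1)}|\ge e^{0.9(t_{j+1}-t_j)}|\eta_2^{(j)}| .
\]
Since $|\eta^{(r)}|\le1$, we get $t_r\le t_1+2.05t/0.9\le3.3t$. So the first
non-resonant word has time at most $1.01\cdot3.3t<3.5t$, which proves
\eqref{decay}.

\smallskip
\emph{Step 3: every branch gives a point of $\NE(\zz)$.}
Fix a branch, and let $T_i$ be $4^i$ times the time of the root. Let $b_i$ be the
supremum of $|\theta|$ over the words of the branch of time at least $T_i$. The
first of these words has time at most $1.01T_i$, so \eqref{decay} gives
$b_{i+1}\le b_i/8+\delta(T_i)$. At most $n_i:=4T_i/\ell(T_i)$ words of the branch
have time in $[T_i,T_{i+1})$, and $n_{i+1}\le4n_i$. Therefore
\[
n_{i+1}b_{i+1}\le\tfrac12n_ib_i+4n_i\delta(T_i).
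\]
The function $\delta/\ell$ is non-increasing and integrable, so
$\sum n_i\delta(T_i)<\infty$. Hence $\sum n_ib_i<\infty$. Lemma \ref{convex} now
gives $\sum_n|\theta_n|<\infty$, and Proposition \ref{crit} applies.

\smallskip
\emph{Step 4: the measure.}
Choose a branch at random, moving from $w$ to its child $w'$ with probability
$q/(q'Z(w))$. Let $\mu$ be the law of the resulting $\alpha$. The probability of
passing through $w$ is a constant times $q(w)^{-1}\prod Z^{-1}$, the product being
over the strict ancestors of $w$.

Let $|I|=e^{-2t}$ with $t$ large, and put $\ell=\ell(t)$. Stop each branch at its
first word $w$ of time at least $t-10\ell$. By \eqref{child},
$e^{t-10\ell}\le q(w)\le e^t$, and at least $t/(20\ell)-2\ge t/(25\ell)$ strict
ancestors of $w$ have time at least $t/2$. By \eqref{Z}, the probability of $w$ is
\[
\ll\exp\Big(-t+10\ell-\frac{t\,g(t/2)}{25\ell}\Big).
\]
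If the branch ends in $I$, the last convergent of $w$ lies within
$e^{-2t+20\ell}$ of $I$. Fractions with denominators at most $e^t$ are
$e^{-2t}$-separated, and each has two expansions. So there are $O(e^{20\ell})$
possible $w$, and \eqref{frost} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{large}, convergence case]
Put $R=\sqrt{t\log t}$ and
\[
\ell=10^{-4}(\Phi+R),\qquad\delta=t^{-2/3}+1000\kappa,\qquad g=\tfrac14\log t.
\]
By Lemma \ref{kappa}(i), the convergence of \eqref{series} gives
$\int^\infty\delta/\ell<\infty$. The other hypotheses of Proposition \ref{tree}
hold because $0\le\Phi(t)\le t$ for large $t$. By \eqref{frost},
\[
\log\frac{\mu(I)}{f(|I|)}\le O(1)+30\ell-\frac{R^2}{125\ell}-\Phi .
\]
If $\Phi\ge R$, then $30\ell\le\Phi/2$. If $\Phi<R$, then $30\ell\le R$ and
$R^2/(125\ell)\ge40R$. In both cases the right side is at most $O(1)-R/2$, and
(H2) applies.
\end{proof}

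\begin{proof}[Proof of Theorem \ref{all}, convergence case]
Put $\tau(t)=t^{-2/5}+\sup_{s\ge t}\Phi^*(s)/s$. Since $\Phi^*$ is non-decreasing,
\[
\sup_{s\ge t}\Big(\frac{\Phi^*(s)}s\Big)^3\le3\int_t^\infty\frac{\Phi^*(u)^3}{u^4}\,du .
\]
Integrating in $t$ gives $\int^\infty\tau^3<\infty$. As $\tau$ is non-increasing,
$\tau(t)\le t^{-1/3}$ for large $t$. Take
\[
\ell=1/\tau,\qquad\delta=e^{50}c_0^{-1}\tau^2+1000\kappa,\qquad g=50 .
\]
Then $\delta/\ell\ll\tau^3+\kappa\,t^{-1/3}$, which is integrable by
\eqref{twothirds} and Lemma \ref{kappa}(i). Also $t^{1/3}\le\ell\le t^{2/5}$, so
Proposition \ref{tree} applies. Since $t\tau(t)\ge t^{3/5}+\Phi^*(t)$, it gives
\[
\log\frac{\mu(I)}{f(|I|)}\le O(1)+30t^{2/5}-2t\tau(t)+\Phi^*(t)\longrightarrow-\infty .
\]
By (H2), $\HH^f(\NE(\zz))=\infty$.
\end{proof}

\section{Concluding comments and open problems}\label{final}

\subsection{}
When \eqref{twothirds} fails, our results do not cover every dimension function.
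For example, if $\log Q_{i+1}\asymp Q_i^{a}$ with $3/2\le a\le2$, then
$\HH^{1/2}(\NE(\zz))=\infty$, but for smaller $f$ we have only the first
alternative of Theorem \ref{all}.

\begin{prob}
Find a criterion for $\HH^f(\NE(\zz))=0$ that is valid for all $\zz$ and all $f$.
\end{prob}

\subsection{}
Theorem \ref{half} shows that Masur's bound cannot be strengthened to finiteness
of $\HH^{1/2}$. By Theorem \ref{all}, a dimension function that annihilates the
nonergodic directions of every translation surface must satisfy
$\int^\infty(\Phi^*(t)/t)^3\,dt=\infty$.

\begin{prob}
Is this condition also sufficient, at least in genus two?
\end{prob}

\end{document}
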